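\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\result}[1]{\fbox{\parbox{0.84\textwidth}{#1}}}

\begin{document}

\title{\Large\sc Quantum Kac-Moody symmetry in\\ the light front of Yang-Mills theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We quantize the centrally extended algebra of electric and shift charges that
arises in four-dimensional Yang-Mills theory foliated by light cones. For a
compact simple gauge group, we classify all its Lorentz invariant vacua that
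factorize over disjoint regions of the celestial sphere. They form a
five-parameter family, delimited by two sharp unitarity bounds that contain the
level, and their representations are irreducible and mutually inequivalent.
The main tool is a Sugawara construction with no classical or Abelian
counterpart, in which logarithmic averages of bilinears in the charges converge
to linear fields. In particular, in the minimal uncertainty vacuum the shift
charge is a bilinear in the electric charges. The same construction proves that
the energy representation of the gauge group on any Riemannian surface is
irreducible for all values of its coupling, removing the condition on root
lengths required by Albeverio, H{\o}egh-Krohn and Testard and by Wallach.
\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

An asymptotic symmetry constrains a quantum theory through the unitary
representations of its charge algebra. The Virasoro symmetry of AdS$_3$ gravity
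\cite{BH} is so useful because these representations are well understood. Much
less is known in four-dimensional flat space, where the charges of large gauge
transformations \cite{Strominger} are labelled by functions on a sphere and the
highest weight theory of loop algebras does not apply.

Gonz\'alez, Labrin and Miskovic \cite{GLM} found that a gauge theory evolving in
retarded time has two families of boundary charges. The electric charges
$Q[\theta]$ generate large gauge transformations, while the shift charges
$Q_s[\eta]$ come from the zero modes of the light-front constraints. Together
they form a Kac-Moody type algebra whose level is fixed by the coupling. The
structure was later extended to scalar-Maxwell theory and to horizons
\cite{GLM2,DMMV1,DMMV2}. The reduced phase space of Yang-Mills theory on a null
surface is described in \cite{RS}. After a Hodge rotation of $\eta$, the same
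algebra appears at the corners of four-dimensional BF theory, where its
quadratic charges were studied in \cite{GGGT}. All these results are classical.

There are two earlier approaches to the representations. Canepa, Cattaneo,
Fila-Robattino and Leupp \cite{CCFL} recently constructed simple modules of the
non-Abelian corner algebra on a torus by algebraic induction. The torus carries
no action of the Lorentz group, so this leaves open the unitary and covariant
theory on the sphere. The older approach, and the closest to ours, is the
\emph{energy representation} of the group of maps from a $d$-dimensional
manifold to a compact semisimple group \cite{Ismagilov,GGV,AHK}, generalized in
\cite{Marion}. It is irreducible for $d\geq3$ and reducible for $d=1$
\cite{AHKT}. For $d=2$, the dimension of the celestial sphere, irreducibility
was proved in \cite{AHKT,Wallach} only when the roots are long enough compared
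with the weight that defines the representation. This excludes the regime of
small fluctuations of the gauge field, which to our knowledge has remained
open.\footnote{Irreducibility for compact manifolds of every dimension is
claimed in \cite{Shimada}. That statement includes the circle, where the
representation is reducible, and we do not rely on it.}

A simple estimate shows why two dimensions are special. Take two elements $X,Y$
of the Lie algebra and the plane waves $\theta=X\cos(k\cdot x)$ and
$\theta'=Y\sin(k\cdot x)$. The combination
\begin{equation}
[\theta,\diff\theta']+[\theta',\diff\theta]=[X,Y]\;k\cdot\diff x
\end{equation}
does not oscillate. We will see that it appears when the symmetrized product of
$Q[\theta]$ and $Q[\theta']$ is normal ordered. Thus, two charges of high
frequency create one quantum of low frequency with an amplitude of order $|k|$,
together with an unwanted pair with an amplitude of order $|k|^2$. Different
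pairs are orthogonal, so a weighted average over $k$ lowers the relative error
to $(\sum_k|k|^{-2})^{-1/2}$. The sum converges for $d=1$, but for $d=2$ it
diverges logarithmically and the error disappears.

In this work we turn this estimate into exact operator identities,
eq.~\eqref{sugawara}, and draw three consequences. The vacuum representations of
the algebra of \cite{GLM} are irreducible, and we determine when the electric
charges alone generate all the operators, see \eqref{irr}. The Lorentz invariant
ultralocal vacua are completely classified, with no Gaussian assumption, see
\eqref{class}. The energy representation is irreducible on every surface, see
\eqref{energy}. We begin with electromagnetism, which fixes the notation and
shows by contrast which effects are non-Abelian.

\section{Electromagnetism on the null boundary}

\subsection{Charge algebra}

We use Bondi coordinates $(u,r,y^A)$, denote by $\gamma_{AB}$ the metric of the
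unit sphere and write $\tilde V^A=\gamma^{AB}V_B$. Complex 1-forms on the sphere
have the Hermitian product
\begin{equation}
(\xi,\xi')=\oint\diff^2y\,\sqrt\gamma\,\gamma^{AB}\,\bar\xi_A\,\xi'_B\,.
\label{product}
\end{equation}
The Hodge star satisfies $*^2=-1$ and $*^\dagger=-*$, so that
$P_\pm=\frac12(1\pm\ii*)$ are the orthogonal projectors on the two helicities.
By Stokes' theorem,
\begin{equation}
(\diff\theta,*\diff\theta')=0\,. \label{stokes}
\end{equation}

The charges of \cite{GLM} are built from the boundary values of the radial
momentum and of the gauge field,
\begin{equation}
Q[\theta]=-\oint\diff^2y\,\theta\,\pi^r\,,\qquad
Q_s[\eta]=\frac1{e^2}\oint\diff^2y\,\sqrt\gamma\,\tilde\eta^AA_A\,.
\end{equation}
We take their Poisson algebra as our starting point, with $\theta$ a smooth real
function and $\eta$ a smooth real 1-form. The quantum charges are Hermitian and
linear in their parameters. With $\hbar=1$, their only non-vanishing commutator is
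\begin{equation}
[Q[\theta],Q_s[\eta]]=\frac{\ii}{e^2}\,(\eta,\diff\theta)\,. \label{abelian}
\end{equation}
The connected Lorentz group acts on the sphere by M\"obius maps and on the
parameters by pull-back. It preserves \eqref{product} and commutes with $\diff$
and $*$. Hence it acts by automorphisms of the charge algebra.

\subsection{Vacuum states}
\label{vacua}

A state is a linear functional on the polynomials $O$ in the charges, with
$\langle1\rangle=1$ and $\langle O^\dagger O\rangle\geq0$. Throughout the paper,
a \emph{vacuum} is a state with the following properties.
\begin{itemize}
\item[(a)] \emph{Regularity.} The correlators are continuous in the smooth
parameters, so they are distributions on products of spheres.
\item[(b)] \emph{Lorentz invariance.} They do not change when all the parameters
are pulled back by the same M\"obius map.
\item[(c)] \emph{Ultralocality.} If the supports of the parameters in $O$ are
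disjoint from those in $O'$, then
$\langle OO'\rangle=\langle O\rangle\langle O'\rangle$.
\end{itemize}
The last condition says that different null generators are uncorrelated. It is a
usual requirement in the quantization on null surfaces \cite{Wall}, and it is
the factorizability condition of \cite{Araki}.

The one-point functions of a vacuum vanish. Indeed, there is no rotation
invariant vector field on the sphere, so $\langle Q_s[\eta]\rangle=0$. A rotation
invariant functional of $\theta$ is a multiple of
$\oint\diff^2y\sqrt\gamma\,\theta$, and this integral is not boost invariant, so
$\langle Q[\theta]\rangle=0$.

\subsubsection*{Contact terms}

Consider a Lorentz invariant distribution with $n$ arguments, $q$ of them 1-forms
and the rest functions, which is supported where all $n$ points coincide. In a
stereographic chart $x\in\mathbb R^2$ it is translation invariant. It is
therefore a finite sum of derivatives of delta functions in the variables
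$x_i-x_n$. On the components $f_i$ of the parameters, it takes the form
\begin{equation}
\sum_{I_1,\dots,I_{n-1}}c_{I_1\dots I_{n-1}}\int\diff^2x\;
\partial^{I_1}f_1\cdots\partial^{I_{n-1}}f_{n-1}\;f_n\,,
\qquad \sum_i|I_i|=2-q\,, \label{contact}
\end{equation}
with uniquely determined constants. The number of derivatives is fixed because a
dilation by $s$ multiplies a term with $k$ derivatives by $s^{k+q-2}$. In
particular, the distribution vanishes if $q>2$. By rotation invariance, its form
in one chart determines it on the sphere.

By (c), the two-point functions are of this type. Rotations of the chart allow
only the tensors $\delta^{AB}$ and $\epsilon^{AB}$. Using also hermiticity and the
commutation relations, we obtain
\begin{equation}
\begin{split}
\langle Q_s[\eta]\,Q_s[\eta']\rangle&=\sigma\,(\eta,\eta')\,,\qquad
\langle Q[\theta]\,Q[\theta']\rangle=\beta\,(\diff\theta,\diff\theta')\,,\\
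\langle Q_s[\eta]\,Q[\theta]\rangle&=
\Big(\alpha-\frac{\ii}{2e^2}\Big)(\eta,\diff\theta)-w\,(\eta,*\diff\theta)\,,
\end{split}\label{two}
\end{equation}
with four real constants $\sigma,\beta,\alpha,w$.

\subsection{Fock representation}
\label{fock}

To realize these correlators, introduce a fifth real constant $\nu$ and one
matrix for each helicity,
\begin{equation}
G_\pm=\begin{pmatrix}\sigma&\mu_\pm\\ \bar\mu_\pm&\beta\pm\nu\end{pmatrix},
\qquad \mu_\pm=\alpha+\ii\Big(\pm w-\frac1{2e^2}\Big)\,. \label{gram}
\end{equation}
Suppose that both are positive semidefinite. Then $G_\pm$ is the Gram matrix of
two vectors $s_\pm,m_\pm$ that span a Hermitian space $V_\pm$ of dimension one or
two. Let $\fh_\pm$ be the square-integrable 1-forms in the range of $P_\pm$. We
define the one-particle space and two maps from 1-forms into it,
\begin{equation}
\begin{gathered}
\fh=(\fh_+\otimes V_+)\oplus(\fh_-\otimes V_-)\,,\\
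\sS\xi=\sum_\pm P_\pm\xi\otimes s_\pm\,,\qquad
\sM\xi=\sum_\pm P_\pm\xi\otimes m_\pm\,.
\end{gathered}
\end{equation}
The ranges of $\sS$ and $\sM$ together span $\fh$, and
\begin{equation}
\sS^\dagger\sS=\sigma\,,\qquad
\sS^\dagger\sM=\alpha-\frac{\ii}{2e^2}-w*\,,\qquad
\sM^\dagger\sM=\beta+\ii\nu*\,. \label{SM}
\end{equation}

Let $\cF=\bigoplus_n\cF_n$ be the bosonic Fock space over $\fh$, with vacuum
vector $\Omega$. The creation operator $a^\dagger(\xi)$ is linear in $\xi\in\fh$,
and $[a(\xi),a^\dagger(\xi')]=(\xi,\xi')$. The Hermitian fields satisfy
\begin{equation}
\phi(\xi)=a^\dagger(\xi)+a(\xi)\,,\qquad
[\phi(\xi),\phi(\xi')]=2\ii\operatorname{Im}(\xi,\xi')\,. \label{ccr}
\end{equation}
It follows from \eqref{stokes} and \eqref{SM} that
\begin{equation}
Q[\theta]=\phi(\sM\diff\theta)\,,\qquad Q_s[\eta]=\phi(\sS\eta) \label{abrep}
\end{equation}
obey the Abelian charge algebra and have the two-point functions \eqref{two}.

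The constant $\nu$ does not appear in any correlator of these charges. Moreover,
the magnetic charges $Q_s[*\diff f]$ commute with the whole algebra by
\eqref{stokes}. Their variance $\sigma\|\diff f\|^2$ is not zero, because
$\langle Q_sQ\rangle\neq0$ requires $\sigma>0$. Thus the electromagnetic
representation has a large centre and is reducible. Both features change in the
non-Abelian theory.

\section{Yang-Mills theory on the null boundary}

\subsection{Charge algebra and its representation}

Let $\fg$ be a compact simple Lie algebra with an invariant inner product and an
orthonormal basis $T_a$, where $[T_a,T_b]=f_{abc}T_c$ and
$f_{acd}f_{bcd}=c_2\,\delta_{ab}$ with $c_2>0$. The parameters now take values in
$\fg$, and \eqref{product} includes a sum over colours. The quantum version of
the algebra of \cite{GLM} is
\begin{equation}
\begin{split}
[Q[\theta_1],Q[\theta_2]]&=\ii\,Q[[\theta_1,\theta_2]]\,,\\
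[Q[\theta],Q_s[\eta]]&=\ii\,Q_s[[\theta,\eta]]+\frac{\ii}{g^2}\,(\eta,\diff\theta)\,,\\
[Q_s[\eta_1],Q_s[\eta_2]]&=0\,,
\end{split}\label{algebra}
\end{equation}
and its level is $\kappa=4\pi^2/g^2$. Classically, the Wilson loops of the
boundary field $A_A$ commute with both families of charges. They are the
analogue of the Abelian centre.

We keep the definitions of Subsections \ref{vacua} and \ref{fock}, with $e$
replaced by $g$ and all forms valued in $\fg$. Since $\mu_+$ and $\mu_-$ cannot
both vanish, the conditions $G_\pm\geq0$ are equivalent to
\begin{equation}
\sigma>0\,,\qquad
\sigma\,(\beta\pm\nu)\;\geq\;\alpha^2+\Big(w\mp\frac1{2g^2}\Big)^2\,. \label{bounds}
\end{equation}

Following the usual construction of current algebras from cocycles
\cite{Araki,GGV,AHK,Marion}, we add to \eqref{abrep} the colour charge of the
quanta. It annihilates $\Omega$ and acts on $\cF_n$ as
\begin{equation}
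R[\theta]=\ii\sum_{k=1}^n\ad\theta(y_k)\,,\qquad\text{so that}\qquad
[R[\theta],a^\dagger(\xi)]=a^\dagger(\ii[\theta,\xi])\,. \label{R}
\end{equation}
The non-Abelian charges are
\begin{equation}
Q[\theta]=R[\theta]+\phi(\sM\diff\theta)\,,\qquad Q_s[\eta]=\phi(\sS\eta)\,.
\label{rep}
\end{equation}
To check \eqref{algebra}, we use
$[R[\theta_1],R[\theta_2]]=\ii R[[\theta_1,\theta_2]]$ and
$[R[\theta],\phi(\xi)]=\ii\phi([\theta,\xi])$. The maps $\sS$ and $\sM$ commute
with $\ad\theta$, and
$[\theta_1,\diff\theta_2]-[\theta_2,\diff\theta_1]=\diff[\theta_1,\theta_2]$. The
central terms are the same as in the Abelian case.

All operators are defined on the space $\mathcal D$ of vectors with finitely many
particles. An operator $R[\theta]+\phi(\xi)$ changes the particle number by at
most one, and its norm on $\cF_n$ is $\mathcal O(n+1)$. Every vector of
$\mathcal D$ is therefore analytic for it. A symmetric operator with a dense set
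of analytic vectors is essentially self-adjoint \cite{Nelson}, so the charges
exponentiate to unique unitary operators.

The vector $\Omega$ defines a vacuum. Indeed, M\"obius maps act unitarily on $\fh$
and their second quantization fixes $\Omega$, while $\cF$ and $\Omega$ factorize
over disjoint regions. Moving all $a$ and $R$ to the right, a correlator of $n$
charges becomes a sum of products of at most $n/2$ factors of the form
\begin{equation}
\big(\xi,\,\sN^\dagger\sN'\,[\theta_1,[\dots,[\theta_k,\xi']\dots]]\big)\,,
\qquad \sN,\sN'\in\{\sS,\sM\}\,, \label{wick}
\end{equation}
where $\xi$ and $\xi'$ stand for some $\eta$ or $\diff\theta$. This shows
regularity. The two-point functions are \eqref{two}, and $\nu$ is now visible as
the coefficient of a Wess-Zumino type term,
\begin{equation}
\langle Q[\theta_1]Q[\theta_2]Q[\theta_3]\rangle
=\ii\beta\,(\diff\theta_1,[\theta_2,\diff\theta_3])
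-\nu\oint f_{abc}\,\theta_1^a\,\diff\theta_2^b\wedge\diff\theta_3^c\,. \label{three}
\end{equation}

\subsection{Sugawara construction}
\label{SUG}

The Sugawara construction \cite{Sugawara} forms new generators from bilinears in
the currents. In \cite{GLM,GGGT}, the resulting generators are quadratic in the
boundary fields. Here we choose the coefficients so that only the linear term
produced by normal ordering survives.

\subsubsection*{Normal ordering}

Consider two finite families $J_I=R[\theta_I]+\phi(\xi_I)$ and
$J'_I=R[\theta'_I]+\phi(\xi'_I)$, and write $J\circ J'=\frac12(JJ'+J'J)$. From
\eqref{ccr} and \eqref{R},
\begin{equation}
\sum_IJ_I\circ J'_I=\sum_I\operatorname{Re}(\xi_I,\xi'_I)
+\phi\Big(\frac{\ii}{2}\sum_I\big([\theta_I,\xi'_I]+[\theta'_I,\xi_I]\big)\Big)
+\mathcal E\,. \label{ordering}
\end{equation}
With the abbreviations $R_I=R[\theta_I]$ and $a_I=a(\xi_I)$, and similarly for the
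primed family, the remainder is
\begin{equation}
\mathcal E=\sum_I\Big(\tfrac12R_IR'_I+a_I^\dagger R'_I+a_I'^\dagger R_I
+a_I^\dagger a'_I+a_I^\dagger a_I'^\dagger\Big)+\text{h.c.} \label{E}
\end{equation}
To bound it, we define three norms of a family,
\begin{equation}
\begin{gathered}
|\theta|_\infty^2=\sup_y\sum_I\|\ad\theta_I(y)\|^2\,,\qquad
|\xi|_2^2=\sum_I\|\xi_I\|^2\,,\\
|\xi|_{\rm op}=\sup\Big\{\Big\|\sum_Iz_I\xi_I\Big\|\;:\;\sum_I|z_I|^2=1\Big\}\,.
\end{gathered}
\end{equation}
For $v\in\cF_n$ we have
\begin{equation}
\sum_I\|R_Iv\|^2\leq n^2\,|\theta|_\infty^2\,\|v\|^2\,,\qquad
\sum_I\|a_Iv\|^2\leq n\,|\xi|_{\rm op}^2\,\|v\|^2\,. \label{columns}
\end{equation}
The first bound is the Cauchy-Schwarz inequality applied pointwise to the $n$
terms in \eqref{R}. The second holds because $\sum_Ia_I^\dagger a_I$ is the second
quantization of the one-particle operator $\sum_I\xi_I(\xi_I,\cdot)$, whose norm
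is $|\xi|_{\rm op}^2$.

The first four terms in \eqref{E} have the form $\sum_IU_I^\dagger U'_I$, where
each $U$ is an $R$ or an $a$. Their matrix elements between $v'$ and $v$ are at
most $(\sum_I\|U_Iv'\|^2)^{1/2}(\sum_I\|U'_Iv\|^2)^{1/2}$, which is controlled by
\eqref{columns}. The last term creates the pair $\sum_I\xi_I\otimes\xi'_I$, whose
norm is at most $|\xi|_{\rm op}|\xi'|_2$. The adjoints obey the same bounds.
Therefore, with a constant that depends only on $n$,
\begin{equation}
\big\|\mathcal E|_{\cF_n}\big\|\leq C_n\Big[
\big(|\theta|_\infty+|\xi|_{\rm op}\big)\big(|\theta'|_\infty+|\xi'|_{\rm op}\big)
+|\xi|_{\rm op}\,|\xi'|_2\Big]\,. \label{estimate}
\end{equation}

\subsubsection*{Mode expansion}

Let $Y_{\ell m}$ be real orthonormal spherical harmonics with $1\leq\ell\leq L$.
For $j=(\ell,m)$ we set
\begin{equation}
\lambda_j=\ell(\ell+1)\,,\qquad u_j=\frac{Y_{\ell m}}{\sqrt{\lambda_j}}\,,\qquad
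Z=\sum_{\ell=1}^L\frac{2\ell+1}{4\pi\,\ell(\ell+1)}=\frac{\log L}{2\pi}+\mathcal O(1)\,.
\end{equation}
The forms $\diff u_j$ are orthonormal. Rotation invariance gives
$\sum_mY_{\ell m}^2=\frac{2\ell+1}{4\pi}$ and
$\sum_m\partial_AY_{\ell m}\partial_BY_{\ell m}
=\frac{2\ell+1}{8\pi}\ell(\ell+1)\gamma_{AB}$, so that
\begin{equation}
\sum_ju_j^2=Z\,,\qquad
\sum_j\frac{u_j\,\partial_Au_j}{\lambda_j}=0\,,\qquad
\sum_j\frac{\partial_Au_j\,\partial_Bu_j}{\lambda_j}=\frac Z2\,\gamma_{AB}\,.
\label{sums}
\end{equation}
Given a parameter $\eta$, we introduce the $\fg$-valued 1-forms
\begin{equation}
\zeta_b=\frac1{c_2}\,[\eta,T_b]\,,\qquad\text{which satisfy}\qquad
\sum_b[T_b,\zeta_b]=\eta\,. \label{zeta}
\end{equation}
This is the step that requires a non-Abelian algebra. At every point, $\zeta_b$
is orthogonal to $T_b$ in colour space. We define the bilinears
\begin{align}
B_L[\eta]&=-\frac2Z\sum_{b,j}\frac1{\lambda_j}\;
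Q[u_jT_b]\circ Q[\tilde\zeta_b^A\partial_Au_j]\,, \label{B}\\
K_L^{\sN}[\eta]&=\frac2Z\sum_{b,j}Q[u_jT_b]\circ\phi(\sN\,u_j\zeta_b)\,,
\qquad \sN=\sS\ \text{or}\ \ii\sM\,. \label{K}
\end{align}
For $\sN=\sS$, the second factor in \eqref{K} is $Q_s[u_j\zeta_b]$.

Both bilinears have the form \eqref{ordering}, with $I=(b,j)$,
$\theta_I=u_jT_b$ and $\xi_I=\sM\diff\theta_I$. The primed families are
\begin{equation}
\begin{array}{lll}
B_L:\quad&\theta'_I=-\dfrac{2}{Z\lambda_j}\,\tilde\zeta_b^A\partial_Au_j\,,\qquad
&\xi'_I=\sM\diff\theta'_I\,,\medskip\\
K_L^{\sN}:&\theta'_I=0\,,&\xi'_I=\dfrac2Z\,\sN\,u_j\zeta_b\,.
\end{array}
\end{equation}
In both cases $(\xi_I,\xi'_I)=0$ by colour orthogonality, so there is no constant
term.

We next compute the linear terms. For $B_L$, the second identity in \eqref{sums}
gives $\sum_I[\theta_I,\theta'_I]=0$. Differentiating it, we find
$\sum_I[\theta_I,\diff\theta'_I]=\sum_I[\theta'_I,\diff\theta_I]$, and hence
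\begin{equation}
\frac12\sum_I\big([\theta_I,\diff\theta'_I]+[\theta'_I,\diff\theta_I]\big)
=\frac2Z\sum_b[T_b,\tilde\zeta_b^A]\sum_j\frac{\partial_Au_j\,\diff u_j}{\lambda_j}
=\eta\,.
\end{equation}
For $K_L^{\sN}$, the first identity in \eqref{sums} gives
$\frac12\sum_I[\theta_I,\xi'_I]=\sN\eta$. The linear terms are thus exactly
$\phi(\ii\sM\eta)$ and $\phi(\ii\sN\eta)$, for every $L$.

It remains to bound $\mathcal E$. Below, $C$ denotes constants independent of
$L$. The unprimed family has $|\theta|_\infty\leq C\sqrt Z$ by \eqref{sums}, and
$|\xi|_{\rm op}\leq\|\sM\|$ by orthonormality. For $B_L$,
\begin{equation}
|\theta'|_\infty^2\leq\frac C{Z^2}\,\sup_y\sum_j\frac{|\diff u_j(y)|^2}{\lambda_j^2}
=\frac{C}{Z^2}\sum_{\ell=1}^L\frac{2\ell+1}{4\pi\,\ell^2(\ell+1)^2}\leq\frac{C}{Z^2}\,.
\end{equation}
Furthermore, for each $b$ and any complex numbers $z_j$, both primed families obey
\begin{equation}
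\Big\|\sum_jz_j\,\xi'_{bj}\Big\|\leq\frac CZ\,\Big\|\sum_jz_ju_j\Big\|_{L^2}\,.
\end{equation}
For $K_L^{\sN}$ this holds because $\zeta_b$ is bounded. For $B_L$, take
$F=\sum_jz_ju_j/\lambda_j$, so that $\Delta F=-\sum_jz_ju_j$. The Bochner identity
on the unit sphere, $\|\nabla\nabla F\|^2+\|\diff F\|^2=\|\Delta F\|^2$, then gives
$\|\diff(\tilde\zeta_b^A\partial_AF)\|\leq C\|\Delta F\|$, as required.

The $u_j$ are orthogonal, with $\|u_j\|\leq1$ and $\sum_j\|u_j\|^2=4\pi Z$. We
conclude that $|\xi'|_{\rm op}\leq C/Z$ and $|\xi'|_2\leq C/\sqrt Z$. The bracket
in \eqref{estimate} is therefore $\mathcal O(Z^{-1/2})$, and we have proved
\begin{equation}
\boxed{\;\lim_{L\to\infty}B_L[\eta]=\phi(\ii\sM\eta)\,,\qquad
\lim_{L\to\infty}K_L^{\sN}[\eta]=\phi(\ii\sN\eta)\,.\;} \label{sugawara}
\end{equation}
The limits hold in operator norm on each $\cF_n$, with an error
$\mathcal O((\log L)^{-1/2})$, for all the parameters allowed by \eqref{bounds}.

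\subsubsection*{Shift charge and shift operator}

Consider the minimal uncertainty vacuum, $\alpha=w=\nu=0$ and
$\sigma\beta=1/(4g^4)$. Here $\sS=2\ii g^2\sigma\,\sM$, and the first limit reads
\begin{equation}
Q_s[\eta]=-\frac{8\pi g^2\sigma}{c_2}\lim_{L\to\infty}\frac1{\log L}
\sum_{\ell=1}^L\sum_{m}\frac{f_{abc}}{\ell^2(\ell+1)^2}\;
Q[Y_{\ell m}T_b]\circ Q[\tilde\eta_a^A\partial_AY_{\ell m}T_c]\,. \label{QsQQ}
\end{equation}
The shift charges, which are independent generators of the classical algebra,
are thus determined by the electric ones.

In any of the vacua, the second limit defines the operator
$\Pi[\eta]=(2g^2\sigma)^{-1}\lim_LK_L^{\sS}[\eta]$. From \eqref{ccr},
\begin{equation}
[Q_s[\eta'],\Pi[\eta]]=\frac{\ii}{g^2}\,(\eta',\eta)\,,
\end{equation}
so $\Pi[\eta]$ generates the translation $A_A\to A_A+\eta_A$ of the boundary
field. No function of the charges can do this in the classical boundary algebra,
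because such a translation changes the Wilson loops.

\subsection{Irreducibility}
\label{IRR}

Starting from the electric charges, \eqref{sugawara} gives first
$\phi(\ii\sM\eta)$ and then, with $\sN=\ii\sM$, the field $-\phi(\sM\eta)$. If the
charges $Q_s[\eta]=\phi(\sS\eta)$ are included, it also gives $\phi(\ii\sS\eta)$.
Since $2a(\xi)=\phi(\xi)+\ii\phi(\ii\xi)$, we recover
\begin{equation}
a(\sM\eta)\,,\quad a^\dagger(\sM\eta)\,,\quad a(\sS\eta)\,,\quad a^\dagger(\sS\eta)
\label{osc}
\end{equation}
by formulas in the charges that do not contain the five parameters. Each bilinear
changes the particle number by at most two, so the limits can also be taken
inside products. The vectors $\sM\eta$ and $\sS\eta$ span a dense subspace of
$\fh$. Hence polynomials in the charges, acting on $\Omega$, are dense in $\cF$.

Now let $\cT:\cF\to\cF'$ be a bounded operator that intertwines the exponentiated
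charges of two representations of the form \eqref{rep}. Differentiating, we get
\begin{equation}
\langle O'^\dagger v',\cT v\rangle=\langle v',\cT\,O\,v\rangle\,,
\qquad v\in\mathcal D\,,\quad v'\in\mathcal D'\,, \label{weak}
\end{equation}
where $O$ is any charge and $O'$ is its counterpart in $\cF'$. This relation
extends to sums and products, because the operators preserve $\mathcal D$ and
$\mathcal D'$. It also passes to the limits \eqref{sugawara}. Thus it holds for
all the operators \eqref{osc}.

Take $v=\Omega$ and let $O$ be an annihilation operator. Then \eqref{weak} says
that $\cT\Omega$ is orthogonal to every state with at least one particle, so
$\cT\Omega=z\,\Omega'$ for a number $z$. It follows that
$\cT O\Omega=z\,O'\Omega'$ for every polynomial $O$. If the two representations
coincide, this gives $\cT=z$, which is irreducibility. If $\cT$ is unitary, all
correlators agree, and so do the five parameters by \eqref{two} and \eqref{three}.

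When the range of $\sM$ is all of $\fh$, the same argument needs only the electric
charges. Otherwise, the number of quanta orthogonal to this range commutes with
every $Q[\theta]$, and the electric charges act reducibly. The range is all of
$\fh$ precisely when $m_\pm\neq0$ and $\det G_\pm=0$. In sum:
\begin{equation}
\result{The representations \eqref{rep} are irreducible, and different values of
$(\sigma,\beta,\alpha,w,\nu)$ give inequivalent representations. The electric
charges alone act irreducibly if and only if both bounds in \eqref{bounds} are
saturated and $\beta>|\nu|$.} \label{irr}
\end{equation}
In particular, no non-trivial bounded operator plays the role of the classical
Wilson loops.

\subsection{Classification of the vacua}

We now show that there are no other vacua. Let $\langle\cdot\rangle$ be any state
of the algebra \eqref{algebra} with the properties (a)--(c).

\subsubsection*{Ward identity}

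For a constant $X\in\fg$, the functional $f\mapsto\langle Q[X]\,Q[fX]\rangle$ is a
Lorentz invariant distribution on the sphere. As shown in Subsection \ref{vacua},
it must vanish. Setting $f=1$ and using the Cauchy-Schwarz inequality, we find
\begin{equation}
\langle O\,Q[X]\rangle=\langle Q[X]\,O\rangle=0 \label{ward}
\end{equation}
for every polynomial $O$. All correlators are therefore colour invariant. The
two-point functions are proportional to $\delta_{ab}$ and have the form
\eqref{two}, which defines $\sigma,\beta,\alpha$ and $w$.

We do not know yet that these constants obey \eqref{bounds}. However, by
\eqref{SM} and \eqref{wick}, the Fock correlators are polynomials in
$p=(\sigma,\beta,\alpha,w,\nu)$. They thus define a functional
$\langle\cdot\rangle_p$ for every $p\in\mathbb R^5$, with regular correlators. The
commutation relations, hermiticity, the conditions (b), (c) and \eqref{ward} are
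polynomial identities in $p$. They hold in the region \eqref{bounds}, which has a
non-empty interior, so they hold for all $p$. Only positivity can fail.

\subsubsection*{Higher correlators}

Suppose that $\langle\cdot\rangle$ and $\langle\cdot\rangle_p$ agree on products of
fewer than $n$ charges, with $n\geq3$. Let $D_n$ be their difference on products
of $n$ charges, $q$ of which are shift charges. It has three properties.
\begin{itemize}
\item It does not depend on the order of the charges, because a commutator lowers
their number.
\item It vanishes when one of the $\theta$ is constant, by \eqref{ward}.
\item It is supported where all the points coincide. Near any other configuration,
the charges split into two groups with disjoint supports, and both functionals
factorize into lower correlators.
\end{itemize}
Hence $D_n$ has the form \eqref{contact}. If $q\geq1$, we choose the
undifferentiated last argument to be a 1-form.

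Setting one of the other arguments $\theta_i$ equal to a constant selects the terms
in which $\theta_i$ is not differentiated. By the second property and the
uniqueness of the coefficients, there are no such terms. So each of these
$\theta_i$ carries a derivative, while only $2-q$ derivatives are available. A
non-zero $D_n$ requires
\begin{equation}
n-1\leq2\quad(q=0)\,,\qquad\quad n-q\leq2-q\quad(q=1,2)\,.
\end{equation}
For $n\geq3$, the only possibility is $n=3$ and $q=0$, namely
\begin{equation}
D_3=\int\diff^2x\;t^{AB}_{abc}\,\partial_A\theta_1^a\,\partial_B\theta_2^b\,\theta_3^c\,.
\end{equation}
This must vanish for constant $\theta_3$, which forces
$t^{AB}_{abc}=\epsilon^{AB}t_{abc}$. The integral
$\int f_3\,\diff f_1\wedge\diff f_2$ is totally antisymmetric and $D_3$ is
symmetric, so $t_{abc}$ is totally antisymmetric. An invariant 3-form on a simple
Lie algebra is a multiple of $f_{abc}$, and hermiticity makes the multiple real.

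By \eqref{three}, a unique choice of $\nu$ cancels $D_3$, and this choice does not
affect the lower correlators. Induction on $n$ now gives
$\langle\cdot\rangle=\langle\cdot\rangle_p$ on the whole algebra.

\subsubsection*{Unitarity bounds}

Finally, we prove that positivity implies \eqref{bounds}. This cannot follow from
the two-point functions, which do not contain $\nu$. Extend $Q_s$ and $B_L$
linearly to complex 1-forms. For a smooth $\xi$ with $P_\pm\xi=\xi$ and
$\|\xi\|=1$, and for $z=(z_1,z_2)\in\mathbb C^2$, consider the polynomial
\begin{equation}
O_L=z_1\,Q_s[\xi]-\ii z_2\,B_L[\xi]\,.
\end{equation}
When $p$ lies in the region \eqref{bounds}, the vector $O_L\Omega$ converges by
\eqref{sugawara} to the one-particle state $z_1\sS\xi+z_2\sM\xi$. Thus
\begin{equation}
\lim_{L\to\infty}\langle O_L^\dagger O_L\rangle_p=z^\dagger G_\pm z\,. \label{limit}
\end{equation}
For every $L$, the expectation value is a polynomial in $p$ of degree at most two.
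If polynomials of bounded degree converge on an open set, their coefficients
converge. Hence \eqref{limit} holds for all $p\in\mathbb R^5$, and positivity of
the state gives $G_\pm\geq0$. We arrive at the classification:
\begin{equation}
\result{The regular, Lorentz invariant and ultralocal states of the algebra
\eqref{algebra} are in one-to-one correspondence with the real parameters
$(\sigma,\beta,\alpha,w,\nu)$ that satisfy \eqref{bounds}. Each of them generates
the irreducible representation \eqref{rep}.} \label{class}
\end{equation}

\subsection{General boundaries and the energy representation}

The Sugawara construction is local and does not need the sphere. Let $\Sigma$ be a
Riemannian manifold of dimension $d\geq2$, not necessarily compact, which may be
thought of as a cut of a null boundary in $d+2$ dimensions. Let $\mathcal G$ be a
compact semisimple group with any invariant inner product on $\fg$. We take for
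$\fh$ the complexified $\fg$-valued 1-forms that are square-integrable with any
smooth positive weight. The energy representation of the group
$C_c^\infty(\Sigma,\mathcal G)$ of compactly supported gauge transformations is
\cite{Ismagilov,GGV,AHK}
\begin{equation}
U(\psi)=\exp\!\big(a^\dagger(\diff\psi\,\psi^{-1})-a(\diff\psi\,\psi^{-1})\big)\;
\Gamma(\operatorname{Ad}\psi)\,,
\end{equation}
where $\Gamma(\operatorname{Ad}\psi)$ rotates the colour of every quantum.
Differentiating on $\mathcal D$ and using essential self-adjointness, we find
$U(\mathrm e^{s\theta})=\mathrm e^{-\ii sQ[\theta]}$, where $Q$ is given by
\eqref{rep} with $\sM=\ii$. On the sphere, a constant weight is the parameter
$\beta$ of the minimal uncertainty vacuum, and the hypothesis of
\cite{AHKT,Wallach} is an upper bound on $\beta$.

Equations \eqref{ordering} and \eqref{estimate} hold without change. So does
\eqref{zeta}, if the basis $T_b$ is adapted to the simple factors and $c_2$ is
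taken in the factor that contains $T_b$. We only need new modes. By a partition of
unity, it is enough to treat a parameter $\eta$ supported in a coordinate cube
$(0,2\pi)^d$. Choose a real smooth function $\chi$ with compact support in the cube
and equal to one near the support of $\eta$, and take
\begin{equation}
u_j=\chi\,\frac{\cos(k\cdot x)}{|k|}\,,\quad\chi\,\frac{\sin(k\cdot x)}{|k|}\,,
\qquad\lambda_j=|k|^2\,,\qquad Z=\sum_k\frac1{|k|^2}\,,
\end{equation}
where $k\in\mathbb Z^d$ and $0<|k|\leq L$. Near the support of $\eta$, the
identities \eqref{sums} hold with $\gamma_{AB}/2$ replaced by $\delta_{AB}/d$.
Accordingly, in \eqref{B} we raise the index with $\delta^{AB}$ and replace the
prefactor $2$ by $d$. The constant and linear terms of both bilinears are then the
same as before.

On the support of $\chi$, the norm of $\fh$ is equivalent to the Euclidean one.
Each $\xi_I$ is a sum of finitely many fixed smooth forms, multiplied by
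$\cos(k\cdot x)$ or $\sin(k\cdot x)$ with bounded coefficients. The same is true
of $\xi'_I$, with coefficients bounded by $C/(Z|k|)$. Parseval's identity and a
direct summation give
\begin{equation}
\begin{gathered}
|\xi|_{\rm op}\leq C\,,\qquad|\xi'|_{\rm op}\leq\frac CZ\,,\qquad
|\xi'|_2\leq\frac C{\sqrt Z}\,,\\
|\theta|_\infty^2\leq CZ\,,\qquad
|\theta'|_\infty^2\leq\frac C{Z^2}\sum_k\frac1{|k|^4}\,.
\end{gathered}
\end{equation}
For $d\geq2$ we have $Z\to\infty$, and consequently $Z^{-1}\sum_k|k|^{-4}\to0$. The
bound \eqref{estimate} tends to zero, so the limits \eqref{sugawara} hold, with
$\sN=\ii\sM$.

The argument of Subsection \ref{IRR} now applies to the electric charges, since
$\sM=\ii$ is onto. Moreover, the new bilinears contain neither the metric nor the
weight. A unitary intertwiner between two energy representations must therefore
send $\Omega$ to $z\,\Omega'$ and $a^\dagger(\eta)\Omega$ to
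$z\,a'^\dagger(\eta)\Omega'$, with $|z|=1$. The two norms of every $\eta$ then
agree. We conclude:
\begin{equation}
\result{For every Riemannian manifold of dimension $d\geq2$, every compact
semisimple group and every smooth positive weight, the energy representation is
irreducible. Two such representations of the same gauge group are equivalent if
and only if their inner products on 1-forms coincide.} \label{energy}
\end{equation}
For $d\geq3$, this recovers the irreducibility known from \cite{AHKT}. The new case
is $d=2$ with no condition on the roots. For $d=1$ the sum $Z$ stays bounded and
the construction fails, in agreement with the known reducibility.

\section{Discussion}

We have promoted the classical light-front algebra of \cite{GLM} to an algebra of
self-adjoint operators on the celestial sphere and found all its Lorentz invariant
ultralocal vacua. The level enters through the bounds \eqref{bounds}, whose average
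implies $\sigma\beta\geq(\kappa/8\pi^2)^2$. It therefore sets the minimal joint
fluctuation of the two families of charges. In particular, $\beta>0$, so that no
vacuum is annihilated by an electric charge with a non-constant parameter.

The Abelian and non-Abelian theories differ sharply. In electromagnetism, the
magnetic charges remain central. In Yang-Mills theory, the normal ordering of modes
of arbitrarily high angular momentum reconstructs both the boundary field and its
conjugate momentum. This holds at any coupling, although the convergence is only
logarithmic. The earlier proofs of irreducibility \cite{AHKT,Wallach} restrict the
representation to a Cartan subgroup and separate point charges from a Gaussian
background, which in two dimensions requires the background to be weak. The
bilinears \eqref{B} and \eqref{K} use non-commuting colour directions, and the
strength of the background affects only the constant in the error.

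Our results concern the boundary algebra on a single cut. We have not quantized the
bulk theory, and we do not know which parameters, if any, its dynamics selects.
Ultralocality is a hypothesis of the classification \eqref{class}. It excludes
states with long-range correlations on the sphere, such as those used to describe
infrared divergences in \cite{NPS}. The boundary connection in our vacua is a white
noise and no flatness constraint is imposed on it, so the problem of representing
the constrained BF algebra \cite{CCFL} remains open. Finally, the Laurent modes
that enter the Virasoro generators of \cite{GLM} are singular on the sphere and lie
outside our class of parameters. It would be interesting to include them by
allowing punctures, and to look for an analogue of \eqref{QsQQ} on the null
boundary of gravity.

\end{document}
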